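\documentclass[11pt,letterpaper]{amsart}
\usepackage[letterpaper,hmargin=1.25in,vmargin=1.5in]{geometry}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hc}{\mathcal{H}}
\newcommand{\dv}{\operatorname{div}_{\Hc}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A short proof for biharmonic submersions]
{A short proof of the classification of biharmonic Riemannian submersions from manifolds with constant sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In 2025, Maeta and Shito (arXiv:2509.05939) proved that, for $n\geq2$, every biharmonic Riemannian submersion from an $(n+1)$-dimensional manifold with constant sectional curvature to an $n$-dimensional manifold is harmonic, extending a theorem of Wang and Ou for $n=2$. In this paper, we give a short proof of their theorem. Using O'Neill's equations, we reduce the biharmonic equation to a three-term equation for the mean curvature vector of the fibers. We then exclude its nonzero solutions by taking its divergence where the horizontal distribution is integrable, and its derivative along the mean curvature vector where it is not. The proof needs no special frame, and it is the same for every $n\geq2$ and every sign of the curvature.
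\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\phi:(M,g)\to(N,h)$ be a smooth map between Riemannian manifolds, with tension field $\tau(\phi)=\operatorname{tr}\nabla d\phi$. Its energy and bi-energy are
\[
E(\phi)=\frac12\int_M|d\phi|^2\,dv_g,\qquad
E_2(\phi)=\frac12\int_M|\tau(\phi)|^2\,dv_g,
\]
and their critical points are called harmonic and biharmonic maps, respectively. Harmonicity means that $\tau(\phi)=0$. By the first variation formula of Jiang \cite{J}, biharmonicity means that the bitension field
\begin{equation}\label{jiang}
\tau_2(\phi)=\sum_a\Big\{\big(\nabla^\phi_{E_a}\nabla^\phi_{E_a}-\nabla^\phi_{\nabla_{E_a}E_a}\big)\tau(\phi)+R^N\big(\tau(\phi),d\phi(E_a)\big)d\phi(E_a)\Big\}
\end{equation}
vanishes. Here $\{E_a\}$ is a local orthonormal frame of $M$, $\nabla^\phi$ is the pull-back connection, and $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. In particular, harmonic maps are biharmonic.

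For isometric immersions, the study of the converse has been guided by three conjectures (see \cite{OC}). Chen's conjecture \cite{C} asserts that biharmonic submanifolds of Euclidean spaces are minimal. The generalized Chen's conjecture \cite{CMO}, disproved in general by Ou and Tang \cite{OT}, asserts the same in non-positively curved manifolds. The BMO conjecture \cite{BMO} asserts that biharmonic submanifolds of spheres have constant mean curvature.

In 2011, Wang and Ou \cite{WO} settled the corresponding question for Riemannian submersions from $3$-dimensional space forms to surfaces. They wrote \eqref{jiang} in terms of the integrability data of an adapted frame, and in 2019 Akyol and Ou \cite{AO} extended this description to one-dimensional fibers in all dimensions. In 2025, Maeta and Shito used it to prove the following theorem.

\begin{theorem}[Maeta--Shito \cite{MS}]\label{main}
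Let $n\geq2$, and let $M^{n+1}(c)$ be a Riemannian manifold, not necessarily complete, with constant sectional curvature $c$. A Riemannian submersion $\phi:(M^{n+1}(c),g)\to(N^n,h)$ is biharmonic if and only if it is harmonic.
\end{theorem}

\begin{remark}
The theorem fails for $n=1$. The projection $(x,y)\mapsto y$ from the hyperbolic upper half-plane to $((0,\infty),dy^2/y^2)$ is biharmonic and not harmonic \cite{U}.
\end{remark}

The proof in \cite{MS} first shows, through a long case analysis, that the integrability data are constant along the fibers. It then tridiagonalizes the integrability tensor by successive Householder transformations, expands the biharmonic equation in the resulting frame, and treats $c>0$, $c=0$ and $c<0$ separately. The case $n=2$ is quoted from \cite{WO}. In 2026, Maeta and Shito \cite{MS2} extended this method to $\lambda$-biharmonic submersions, including the case $n=2$. More recently, Maeta \cite{M} treated fibers of any dimension when the domain is the whole Euclidean space. That proof rests on the global classification of metric fibrations and does not apply to the local setting of Theorem~\ref{main}.

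In this paper, we prove Theorem~\ref{main} directly from \eqref{jiang} and O'Neill's basic formulas \cite{ON}. Let $V$ be a unit vertical field, let $\mu=\nabla_VV$, and let $\sigma X=\nabla_XV$ for horizontal $X$. A dot denotes differentiation along $V$ with respect to $\nabla^\phi$. The proof has three steps.

\medskip
\noindent\textbf{Step 1: The derivatives of $\mu$ and $\sigma$ (Lemma~\ref{structure}).}

Constant curvature expresses the horizontal derivatives of $\mu$ and $\sigma$ as polynomials in $\mu$ and $\sigma$. It also gives $\dot\mu=0$ wherever $\sigma\neq0$. These facts are invariant forms of curvature identities used in \cite{WO,MS}.

\medskip
\noindent\textbf{Step 2: Reduction of the biharmonic equation (Lemma~\ref{reduction}).}

Taking traces of these formulas turns the biharmonic equation into
\[
\ddot\mu+K\mu-\sigma^2\mu=0,\qquad K=|\mu|^2-2|\sigma|^2+(2n-1)c.
\]
Two special cases appear in \cite{MS}: the case $\sigma=0$, and the component along $\mu$ when $\dot\mu=0$. Keeping the whole vector equation is what makes a special frame unnecessary.

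\medskip
\noindent\textbf{Step 3: Exclusion of nonzero solutions.}

Where $\sigma\neq0$, the equation says that $\mu$ is an eigenvector of $\sigma^2$ with eigenvalue $K$, and we compute the derivative of $K$ along $\mu$ in two ways. Where $\sigma=0$, we take the divergence of the equation. The resulting scalar identity forces $|\mu|^2$ to be both constant and strictly concave along the fibers.

\medskip
Differentiation along $\mu$ goes back to \cite{WO}, and the idea of commuting $\ddot\mu$ with horizontal derivatives is from \cite{MS}. Our two cases correspond to the theorem of Gromoll and Grove \cite{GG} that a one-dimensional metric foliation in constant curvature is flat or homogeneous, although we do not use that theorem.

\section{Preliminaries}

In this section, we fix notation and recall the standard facts that we need. Let $\phi:(M^{n+1},g)\to(N^n,h)$ be a Riemannian submersion with horizontal distribution $\Hc$, and write $g=\ip{\cdot}{\cdot}$. Since all arguments are local, we fix a unit vertical field $V$. The letters $X,Y,Z$ denote horizontal fields. Such a field is \emph{basic} if it is the horizontal lift of a field on $N$, and $\{e_1,\dots,e_n\}$ denotes a local basic orthonormal frame of $\Hc$.

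We use the following facts from \cite{ON}.
\begin{enumerate}
\item[(O1)] If $X,Y$ are basic, then $[X,V]$ is vertical, and $(\nabla_XY)^{\Hc}$ is the lift of the covariant derivative of the corresponding fields on $N$.
\item[(O2)] The form $\ip{\nabla_XY}{V}$ is skew-symmetric in $X,Y$.
\item[(O3)] If $X,Y$ are orthonormal, then the sectional curvatures satisfy
\[
\sec^N(d\phi(X),d\phi(Y))=\sec^M(X,Y)+3\ip{\nabla_XY}{V}^2.
\]
\end{enumerate}

Put
\[
\mu=\nabla_VV,\qquad \sigma X=\nabla_XV,\qquad u=|\mu|^2.
\]
Then $\mu$ is horizontal, and $\sigma$ is a skew-symmetric endomorphism of $\Hc$ by (O2). We write $\sigma^2=\sigma\circ\sigma$ and $|\sigma|^2=\sum_i|\sigma e_i|^2=-\operatorname{tr}\sigma^2$. In the notation of \cite{AO,MS}, one has $\mu=\sum_i\kappa_ie_i$ and $\sigma e_i=\sum_j\sigma_{ij}e_j$.

We identify $\Hc$ with $\phi^{-1}TN$ by $d\phi$, so that $\nabla^\phi$ becomes a metric connection $D$ on $\Hc$. A dot denotes $D_V$, applied to functions, horizontal fields or endomorphisms of $\Hc$. Basic fields satisfy $\dot X=0$. By (O1) and the Leibniz rule,
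\begin{equation}\label{conn}
\nabla_XY=D_XY-\ip{\sigma X}{Y}V,\qquad (\nabla_VY)^{\Hc}=\dot Y+\sigma Y.
\end{equation}
It follows that $\tau(\phi)=-\mu$. Thus $\phi$ is harmonic if and only if $\mu=0$.

If $X$ is basic, then $\ip{[X,V]}{V}=-\ip{\nabla_VX}{V}=\ip{\mu}{X}$, and hence $[X,V]=\ip{\mu}{X}V$. The curvature of $D$ on the pair $(X,V)$ is $R^N(d\phi(X),d\phi(V))=0$. Therefore
\begin{equation}\label{comm}
D_X\dot Y=D_VD_XY+\ip{\mu}{X}\dot Y\qquad(X\text{ basic}).
\end{equation}
For the horizontal divergence $\dv Y=\sum_i\ip{D_{e_i}Y}{e_i}$, the trace of \eqref{comm} gives
\begin{equation}\label{commdiv}
\dv\dot Y=V(\dv Y)+\ip{\mu}{\dot Y}.
\end{equation}

\section{Supporting Lemmas and Proof of the Main Theorem}

From now on, $M$ has constant sectional curvature $c$. We prove two lemmas and then deduce Theorem~\ref{main}. The first lemma collects the consequences of the curvature assumption and does not involve biharmonicity.

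\begin{lemma}\label{structure}
We have $\dot\sigma=0$ and
\begin{align}
\Ric^NX&=(n-1)cX-3\sigma^2X,\label{ric}\\
D_X\mu&=cX+\ip{\mu}{X}\mu+\sigma^2X,\label{Dmu}\\
(D_X\sigma)Y&=\ip{\mu}{X}\sigma Y+\ip{\mu}{Y}\sigma X-\ip{\sigma X}{Y}\mu.\label{Dsigma}
\end{align}
Moreover, $\dot\mu=0$ at every point where $\sigma\neq0$.
\end{lemma}

\begin{proof}
We may take $X$ and $Y$ basic. By (O3), for $i\neq j$ the function $c+3\ip{\sigma e_i}{e_j}^2$ is the pull-back of a sectional curvature of $N$. By continuity, $\ip{\sigma e_i}{e_j}$ is then locally constant on each fiber, that is, $\dot\sigma=0$. Summing (O3) gives $\ip{\Ric^NX}{X}=(n-1)c|X|^2+3|\sigma X|^2$, which is \eqref{ric}.

Since $D_V(\sigma X)=0$, equation \eqref{conn} shows that \eqref{Dmu} is the horizontal part of
\[
cX=R^M(X,V)V=\nabla_X\mu-\nabla_V(\sigma X)-\ip{\mu}{X}\mu.
\]

Next, $[X,Y]=D_XY-D_YX-2\ip{\sigma X}{Y}V$ by \eqref{conn}. Hence the horizontal part of $R^M(X,Y)V=0$ is
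\[
(D_X\sigma)Y-(D_Y\sigma)X=-2\ip{\sigma X}{Y}\mu.
\]
The right-hand side of \eqref{Dsigma} has the same skew-symmetrization in $X,Y$. Also, the inner product of either side of \eqref{Dsigma} with $Z$ is skew-symmetric in $Y,Z$. The difference of the two sides thus defines a $3$-tensor that is symmetric in $X,Y$ and skew-symmetric in $Y,Z$. Such a tensor is zero, which proves \eqref{Dsigma}.

Finally, putting $Y=X$ in \eqref{Dsigma} gives
\[
D_X(\sigma X)-\sigma D_XX=2\ip{\mu}{X}\sigma X.
\]
By $\dot\sigma=0$ and \eqref{comm}, $D_V$ annihilates the left-hand side. Hence $\ip{\dot\mu}{X}\sigma X=0$ for all $X$. At a point where $\dot\mu\neq0$, the linear map $\sigma$ therefore vanishes outside a hyperplane, and so it is zero.
\end{proof}

The second lemma computes the bitension field from these formulas.

\begin{lemma}\label{reduction}
Let $K=u-2|\sigma|^2+(2n-1)c$. Then $\phi$ is biharmonic if and only if
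\begin{equation}\label{bih}
\ddot\mu+K\mu-\sigma^2\mu=0.
\end{equation}
Moreover, the derivative of $K$ along $\mu$ is
\begin{equation}\label{muK}
\mu(K)=2u\big(K-2(n-1)c\big)-10|\sigma\mu|^2.
\end{equation}
\end{lemma}

\begin{proof}
We compute at a point $p$, using the lift $\{e_i\}$ of an orthonormal frame that is geodesic at $\phi(p)$. Then $D_{e_i}e_i=\nabla_{e_i}e_i=0$ at $p$, and \eqref{jiang} reads
\begin{equation}\label{tau2}
-\tau_2(\phi)=\sum_iD_{e_i}D_{e_i}\mu+\ddot\mu-D_\mu\mu+\Ric^N\mu.
\end{equation}
The traces of \eqref{Dmu} and \eqref{Dsigma} are
\begin{equation}\label{traces}
\dv\mu=nc+u-|\sigma|^2,\qquad \sum_i(D_{e_i}\sigma)e_i=2\sigma\mu.
\end{equation}
Putting $X=e_i$ and $Y=\sigma e_i$ in \eqref{Dsigma}, we also obtain
\[
\sum_i(D_{e_i}\sigma)\sigma e_i=\sigma^2\mu-\sigma^2\mu-|\sigma|^2\mu=-|\sigma|^2\mu.
\]
Differentiating \eqref{Dmu} therefore gives
\begin{align*}
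\sum_iD_{e_i}D_{e_i}\mu
&=(\dv\mu)\mu+D_\mu\mu+\sum_i(D_{e_i}\sigma)\sigma e_i+\sigma\sum_i(D_{e_i}\sigma)e_i\\
&=(nc+u-2|\sigma|^2)\mu+D_\mu\mu+2\sigma^2\mu.
\end{align*}
Substituting this and \eqref{ric} into \eqref{tau2}, we find $-\tau_2(\phi)=\ddot\mu+K\mu-\sigma^2\mu$.

For the last assertion, \eqref{Dmu} and \eqref{Dsigma} give
\begin{align*}
\mu(u)&=2\ip{D_\mu\mu}{\mu}=2u(u+c)-2|\sigma\mu|^2,\\
\mu(|\sigma|^2)&=2\sum_i\ip{(D_\mu\sigma)e_i}{\sigma e_i}=2u|\sigma|^2+4|\sigma\mu|^2.
\end{align*}
Hence $\mu(K)=2u(u+c-2|\sigma|^2)-10|\sigma\mu|^2$, which is \eqref{muK}.
\end{proof}

It remains to show that \eqref{bih} forces $\mu=0$.

\begin{theorem}[Theorem~\ref{main} (restated)]
Let $n\geq2$. A Riemannian submersion $\phi:(M^{n+1}(c),g)\to(N^n,h)$ is biharmonic if and only if it is harmonic.
\end{theorem}

\begin{proof}
Harmonic maps are biharmonic by \eqref{jiang}. Conversely, suppose that $\phi$ is biharmonic and that $u>0$ on a nonempty open set $\Omega$. After shrinking $\Omega$, we may assume that $\sigma$ vanishes either nowhere or everywhere on $\Omega$.

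\medskip
\noindent
Case 1. $\sigma\neq0$ on $\Omega$: By Lemma~\ref{structure}, $\dot\mu=0$ on $\Omega$. Thus \eqref{bih} becomes
\begin{equation}\label{eigen}
\sigma^2\mu=K\mu.
\end{equation}
In particular $|\sigma\mu|^2=-Ku$, and \eqref{muK} gives
\begin{equation}\label{first}
\mu(K)=4u\big(3K-(n-1)c\big).
\end{equation}
On the other hand, differentiate \eqref{eigen} along $\mu$ and take the inner product with $\mu$. The terms containing $D_\mu\mu$ cancel, because $\sigma^2-K$ is symmetric and annihilates $\mu$. Since $(D_\mu\sigma)\mu=2u\,\sigma\mu$ by \eqref{Dsigma}, we are left with
\[
u\,\mu(K)=\ip{(D_\mu(\sigma^2))\mu}{\mu}=-2\ip{(D_\mu\sigma)\mu}{\sigma\mu}=-4u|\sigma\mu|^2=4u^2K.
\]
Thus $\mu(K)=4uK$, and comparison with \eqref{first} gives $2K=(n-1)c$. So $K$ is constant, and $4uK=\mu(K)=0$. As $n\geq2$, we conclude that $K=c=0$. Consequently,
\[
\sigma\mu=0,\qquad u=2|\sigma|^2.
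\]
Differentiating $\sigma\mu=0$ and using \eqref{Dmu} and \eqref{Dsigma}, we obtain
\[
0=(D_X\sigma)\mu+\sigma D_X\mu=u\,\sigma X+\sigma^3X.
\]
Hence a unit vector $Y$ in the image of $\sigma$ satisfies $\sigma^2Y=-uY$. Then $u=|\sigma Y|^2\leq|\sigma|^2=u/2$, a contradiction.

\medskip
\noindent
Case 2. $\sigma=0$ on $\Omega$: Now $K=u+(2n-1)c$, and \eqref{bih}, \eqref{traces} and \eqref{muK} become
\[
\ddot\mu=-K\mu,\qquad \dv\mu=u+nc,\qquad \mu(K)=2u(u+c).
\]
Applying \eqref{commdiv} twice, we get $\dv\dot\mu=3\ip{\mu}{\dot\mu}$ and
\[
\dv\ddot\mu=3|\dot\mu|^2+4\ip{\mu}{\ddot\mu}=3|\dot\mu|^2-4Ku.
\]
Since also $\dv\ddot\mu=-\dv(K\mu)=-2u(u+c)-K(u+nc)$, it follows that
\begin{equation}\label{key}
3\big(Ku-|\dot\mu|^2\big)=2u^2+(n+2)cu+n(2n-1)c^2.
\end{equation}
As $n\geq2$, the right-hand side is at least
\[
2u^2-2n|c|u+n^2c^2=u^2+(u-n|c|)^2>0.
\]
Therefore
\begin{equation}\label{concave}
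\ddot u=2|\dot\mu|^2+2\ip{\mu}{\ddot\mu}=-2\big(Ku-|\dot\mu|^2\big)<0.
\end{equation}
Now differentiate \eqref{key} along $V$. Since $\dot K=\dot u$ and $V(|\dot\mu|^2)=2\ip{\dot\mu}{\ddot\mu}=-K\dot u$, we obtain $3(u+2K)\dot u=(4u+(n+2)c)\dot u$, that is,
\[
\big(5u+(11n-8)c\big)\dot u=0.
\]
If $\dot u$ were nonzero at some point, this would make $u$ constant near that point, which is absurd. Hence $\dot u=0$ on $\Omega$, contradicting \eqref{concave}.

\medskip
Both cases are impossible. Therefore $\mu=0$, and $\phi$ is harmonic.
\end{proof}

\begin{remark}
When $\sigma=0$, constant curvature alone does not imply $\dot\mu=0$, even for $n=2$. For example, the metric $dx^2+dy^2+(1+tx)^2dt^2$ is flat near the origin of $\mathbb{R}^3$. The projection $(x,y,t)\mapsto(x,y)$ is a Riemannian submersion with $\sigma=0$, and $u=t^2/(1+tx)^2$ is not constant along the fibers. Thus Case~2 cannot be omitted in the local setting.
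\end{remark}

\end{document}
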